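# Counting the summands of a $d$-cluster tilting object by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a basic $d$-cluster tilting object in the $d$-cluster category of a hereditary algebra of rank $n$ has exactly $n$ indecomposable summands. He used this in extending the generalized cluster complexes of Fomin and Reading to infinite root systems. We give a short proof, uniform in $d$ and valid over any field. We show that a rigid object is cluster tilting exactly when its summands span the rational Grothendieck group of the derived category. The count follows because every spanning set contains a basis. We also deduce Zhu's theorem on generalized cluster complexes, including the purity of these complexes and of their positive parts.

## 1. Introduction

Let $K$ be a field and $d\ge 1$. Let $A$ be a finite-dimensional hereditary $K$-algebra with indecomposable projective modules $P_1,\dots,P_n$. This covers the representations of all acyclic valued quivers considered in [Z].

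Let $\mathcal D=D^b(\operatorname{mod}A)$, let $\tau$ be its Auslander–Reiten translation, and put $F=\tau^{-1}[d]$. The *$d$-cluster category* $\mathcal C=\mathcal D/F$ [K, T] has the same objects as $\mathcal D$, and

$$\operatorname{Hom}_{\mathcal C}(X,Y)=\bigoplus_{m\in\mathbb Z}\operatorname{Hom}_{\mathcal D}(X,F^mY),\qquad \operatorname{Ext}^i_{\mathcal C}(X,Y)=\operatorname{Hom}_{\mathcal C}(X,Y[i]).$$

Call $X$ and $Y$ *compatible* if $\operatorname{Ext}^i_{\mathcal C}(X,Y)=0$ for $1\le i\le d$. This relation is symmetric by Lemma 1 below. An object $T$ is *rigid* if it is compatible with itself. A rigid object $T$ is

- *maximal rigid* if $Y\in\operatorname{add}T$ whenever $T\oplus Y$ is rigid;
- *$d$-cluster tilting* if $Y\in\operatorname{add}T$ whenever $Y$ is compatible with $T$.

Let $\mathcal S\subset\mathcal D$ consist of the finite direct sums of objects $P_j[d]$ and $M[k]$, where $M$ is a module and $0\le k<d$. Up to isomorphism, each object of $\mathcal C$ has a unique representative in $\mathcal S$ (Lemma 1). We use this representative to define its class in $K_0=K_0(\mathcal D)\cong\mathbb Z^n$. An object of $\mathcal S$ is *positive* if it has no summand $P_j[d]$.

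**Theorem A.** *For a basic rigid object $T$ of $\mathcal C$, the following are equivalent.*

- **(a)** *$T$ is $d$-cluster tilting.*
- **(b)** *$T$ is maximal rigid.*
- **(c)** *The classes of the indecomposable summands of $T$ span $K_0\otimes\mathbb Q$.*
- **(d)** *$T$ has exactly $n$ indecomposable summands.*

*In that case these classes form a $\mathbb Z$-basis of $K_0$. Every rigid object is a summand of a $d$-cluster tilting object, which can be chosen positive if the given object is positive.*

The implication (a)⇒(d) is Zhu's main categorical result [Z, Theorem 4.6]. His main combinatorial results [Z, Theorem 5.7 and Corollary 5.8(1)] are stated and proved as Theorem B in Section 4.

### Previous proofs

The case $d=1$ is due to Buan, Marsh, Reineke, Reiten and Todorov [BMRRT]. The simply-laced Dynkin case is due to Thomas [T]. In general, the following approaches are available.

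1. **Mutation.** Zhu [Z] uses Iyama–Yoshino mutation, a case analysis of degrees and a double induction to move $T$ to a tilting module. He then applies the classical count for tilting modules. Zhou and Zhu [ZZ] extend this method to prove the equivalence of (a), (b) and (d). Both papers quote the case $d=1$.

2. **Localization.** Wrålsen [W] independently obtains this equivalence over an algebraically closed field. The proof replaces $A$ by a derived equivalent algebra, localizes at a summand, and inducts on $n$.

3. **Silting theory.** Buan, Reiten and Thomas [BRT, Proposition 2.4] identify the $d$-cluster tilting objects with the silting objects in $\mathcal S$, using the count as an input. Later results allow the reverse deduction, which is the shortest previous route known to us. One completes $T$ to a silting object (see [DF] and its references, and [APV, Proposition 4.2]) and checks that the completion can be kept in $\mathcal S$. One then applies the theorem that the summands of a silting object form a basis of $K_0$ ([AI, Theorem 2.27]; see also [CLZZ]). Linear independence can instead be obtained from the Happel–Ringel lemma, by ordering the summands into an exceptional sequence as in [BRT, §2].

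### What is new

The contribution is the proof. Its key point is a direct proof of (c)⇒(a), which **removes the need for any linear independence theorem**. If the summands of $T$ span, then some $n$ of them span. These $n$ summands already form a cluster tilting object, so there are no others.

It remains to show that the summands of a maximal rigid object span. An explicit construction with $d$ cones for each $P_j$ does this. Both steps rest on the same elementary observation, Lemma 2(b).

The proof uses no mutation, localization, exceptional sequences, minimal approximations, or results of tilting or silting theory. It does not use the triangulated structure of $\mathcal C$. The classical count for tilting modules over $A$ is a consequence: it is the positive case with $d=1$.

Several ingredients are borrowed. The construction in Proposition 3 iterates Bongartz's universal extension [B]. The idea of completing presilting objects by using the splitting of complexes over a hereditary category appears in the work of Angeleri Hügel, Pauksztello and Vitória [APV, §4], in the framework of co-$t$-structures. The dimension shifting in Proposition 4 is a standard device. Lemma 1 is known (compare [BMRRT, §1], [W, Lemma 1.1] and [BRT, Proposition 2.4(a)]), and we include its proof.

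## 2. Translation to the derived category

From now on, $\operatorname{Hom}$ and $\operatorname{Ext}^i(X,Y)=\operatorname{Hom}(X,Y[i])$ without a subscript refer to $\mathcal D$. We write $\operatorname{Ext}^{>j}(X,Y)=0$ for vanishing in all degrees $i>j$, and similarly for $\operatorname{Ext}^{\ge j}$.

Theorem A uses only the following textbook facts [H].

- The category $\mathcal D$ is Hom-finite and Krull–Schmidt. Its indecomposables are the shifts of indecomposable modules. For modules $M,N$, we have $\operatorname{Ext}^i(M,N)=0$ unless $i\in\{0,1\}$.
- The functor $\tau[1]$ is a Serre functor. If $M$ is an indecomposable nonprojective module, then $\tau M$ is a module. Also $\tau P_j=I_j[-1]$, where $I_j$ is the corresponding injective.
- The classes $[P_1],\dots,[P_n]$ form a basis of $K_0$.

Let $\mathcal D^{\le -k}$ consist of the direct sums of objects $M[l]$ with $M$ a module and $l\ge k$. A module $M$ is projective exactly when $\operatorname{Ext}^1(M,-)$ vanishes on modules. Hence

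$$\mathcal S=\{X\in\mathcal D^{\le0}:\operatorname{Hom}(X,\mathcal D^{\le -d-1})=0\}.\tag{1}$$

**Lemma 1.**

(a) *The projection $\mathcal S\to\mathcal C$ is bijective on isomorphism classes and preserves decompositions into indecomposables.*

(b) *Objects $X,Y\in\mathcal S$ are compatible if and only if $\operatorname{Ext}^{>0}(X,Y)=0=\operatorname{Ext}^{>0}(Y,X)$.*

*Proof.* The functor $F$ raises the shift of each indecomposable by $d$ or $d+1$. It maps the indecomposables of $\mathcal D^{\le0}$ onto those indecomposables of $\mathcal D^{\le0}$ that are not in $\mathcal S$. So each $F$-orbit of indecomposables meets $\mathcal S$ exactly once, namely in its first member lying in $\mathcal D^{\le0}$.

Let $X,Y\in\mathcal S$. Since $\tau[1]=F^{-1}[d+1]$, Serre duality gives

$$\operatorname{Hom}(X,F^mY[i])\cong\operatorname{Hom}(Y,F^{-m-1}X[d+1-i])^*.\tag{2}$$

For $i=0$ and $m<0$, the right side vanishes by (1). Thus $\operatorname{Hom}_{\mathcal C}(X,Y)$ is concentrated in finitely many degrees $m\ge0$. It follows that the degree-zero part of an isomorphism $X\to Y$ in $\mathcal C$ is an isomorphism in $\mathcal D$. It also follows that $\operatorname{End}_{\mathcal C}X\to\operatorname{End}_{\mathcal D}X$ is a surjection with nilpotent kernel, so $\operatorname{End}_{\mathcal C}X$ is local when $X$ is indecomposable. This proves (a).

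Now let $1\le i\le d$. By (1), the left side of (2) vanishes for $m\ge1$, and the right side vanishes for $m\le-2$. Therefore

$$\operatorname{Ext}^i_{\mathcal C}(X,Y)\cong\operatorname{Ext}^i(X,Y)\oplus\operatorname{Ext}^{d+1-i}(Y,X)^*.$$

Since $\operatorname{Ext}^{>d}$ vanishes between objects of $\mathcal S$ by (1), part (b) follows. ∎

## 3. Proof of Theorem A

Fix a rigid object, that is, an object $T\in\mathcal S$ with $\operatorname{Ext}^{>0}(T,T)=0$.

**Lemma 2.** *Let $Z\in\mathcal D$.*

(a) *If $\operatorname{Ext}^{>j}(T,Z)=0$, then there is a triangle*
$$T^r[-j]\to Z\to Z'\to T^r[1-j]$$
*with $\operatorname{Ext}^{\ge j}(T,Z')=0$.*

(b) *Suppose $\operatorname{Ext}^{>0}(T,Z)=0$. If $Z$ has a summand $M[-k]$ with $M$ a module and $k>0$, then $\operatorname{Ext}^i(T,M)=0$ for all $i\in\mathbb Z$.*

*Proof.* (a) Let the components of $T^r[-j]\to Z$ be a $K$-basis of $\operatorname{Hom}(T[-j],Z)$, and let $Z'$ be the cone. For $i\ge j$, consider the exact sequence

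$$\operatorname{Ext}^{i-j}(T,T^r)\to\operatorname{Ext}^i(T,Z)\to\operatorname{Ext}^i(T,Z')\to\operatorname{Ext}^{i-j+1}(T,T^r)=0.$$

The first map is onto: by construction if $i=j$, and because its target is zero if $i>j$. Hence $\operatorname{Ext}^i(T,Z')=0$.

(b) For $i\ge0$, the space $\operatorname{Ext}^i(T,M)$ is a summand of $\operatorname{Ext}^{i+k}(T,Z)=0$. For $i<0$, it vanishes because $T\in\mathcal D^{\le0}$. ∎

**Proposition 3.** *There is $X\in\mathcal S$ such that $T\oplus X$ is rigid and the classes of its indecomposable summands generate $K_0$. If $T$ is positive, so is $X$.*

*Proof.* Let $1\le a\le n$. By (1), $\operatorname{Ext}^{>d}(T,P_a)=0$. Starting from $P_a$, apply Lemma 2(a) successively with $j=d,d-1,\dots,1$, and call the result $X_a$. Put $X=X_1\oplus\dots\oplus X_n$. Then $\operatorname{Ext}^{>0}(T,X)=0$.

Each $X_a$ is an iterated extension of $P_a$ and copies of $T,T[-1],\dots,T[1-d]$. So $[X_a]\in[P_a]+\mathbb Z[T]$, which proves the assertion about $K_0$. For the same reason,

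$$\operatorname{Hom}(X,Y)=0\quad\text{whenever}\quad H^0(Y)=0\ \text{ and }\ \operatorname{Ext}^{\ge0}(T,Y)=0.\tag{3}$$

We apply (3) three times.

- Let $Y=M[-k]$ be a summand of $X$, with $M$ a module and $k>0$. Then (3) applies by Lemma 2(b), so $Y=0$. Hence $X\in\mathcal D^{\le0}$.
- Let $Y\in\mathcal D^{\le-d-1}$. Then (3) applies because $T\in\mathcal S$. Hence $X\in\mathcal S$ by (1).
- Let $Y=(T\oplus X)[i]$ with $i>0$. Then (3) applies because $T\oplus X\in\mathcal D^{\le0}$ and $\operatorname{Ext}^{>0}(T,T\oplus X)=0$. Hence $T\oplus X$ is rigid.

Finally, if $T$ is positive, then $H^{-d}$ vanishes on every $P_a$ and on $T,T[-1],\dots,T[1-d]$. So $H^{-d}(X)=0$, and $X$ is positive. ∎

**Proposition 4.** *If the classes of the indecomposable summands of $T$ span $K_0\otimes\mathbb Q$, then $T$ is $d$-cluster tilting.*

*Proof.* We first claim that

$$\operatorname{Ext}^{>0}(T,Z)=0\quad\Longrightarrow\quad Z\in\mathcal D^{\le0}.\tag{4}$$

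Let $M[-k]$ be a summand of such a $Z$, with $M$ a module and $k>0$. The Euler characteristic $\sum_i(-1)^i\dim_K\operatorname{Ext}^i(-,M)$ is a linear form on $K_0$. By Lemma 2(b), it vanishes on every summand of $T$, so it is zero. Its value at $[A]$ is $\dim_KM$. Thus $M=0$, proving (4).

Now let $Y\in\mathcal S$ be compatible with $T$, and put $Y_0=Y$. Applying Lemma 2(a) repeatedly with $j=0$, and rotating, gives triangles

$$Y_{l+1}\to T^{r_l}\to Y_l\to Y_{l+1}[1]\qquad(l\ge0)$$

with $\operatorname{Ext}^{>0}(T,Y_l)=0$ for all $l$. Since $\operatorname{Ext}^{>0}(Y,T)=0$, these triangles give injections

$$\operatorname{Ext}^1(Y,Y_1)\hookrightarrow\operatorname{Ext}^2(Y,Y_2)\hookrightarrow\cdots\hookrightarrow\operatorname{Ext}^{d+1}(Y,Y_{d+1}).$$

The last space is zero by (4) and (1). So the triangle with $l=0$ splits, and $Y\in\operatorname{add}T$. ∎

*Proof of Theorem A.* Let $T$ be basic and rigid, and let $X$ be as in Proposition 3.

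**(a)⇒(b)** holds by definition.

**(b)⇒(c).** Maximality gives $X\in\operatorname{add}T$. So the classes of the indecomposable summands of $T$ generate $K_0$.

**(c)⇒(a)** is Proposition 4.

**(c)⇒(d).** Choose $n$ indecomposable summands of $T$ whose classes form a basis of $K_0\otimes\mathbb Q$, and let $T'$ be their sum. By Proposition 4, $T'$ is $d$-cluster tilting. Since $T$ is compatible with $T'$, we get $T\in\operatorname{add}T'$. Hence $T\cong T'$.

**(d)⇒(c).** The basic object with the same indecomposable summands as $T\oplus X$ satisfies (c). It therefore has $n$ indecomposable summands, so it is $T$.

Under these conditions we have $n$ classes that generate $K_0\cong\mathbb Z^n$, so they form a basis. The final assertion of the theorem follows from Propositions 3 and 4. ∎

## 4. Generalized cluster complexes

We recall the definitions of [Z]. Let $A$ be the algebra of an acyclic valued quiver with root system $\Phi$. Identify $K_0$ with the root lattice, so that the simple modules give the simple roots $\alpha_1,\dots,\alpha_n$. The simple reflections $s_j$ are taken with respect to the symmetrized Euler form.

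A module is *exceptional* if it is indecomposable and has no self-extensions. The classes of exceptional modules are the *real Schur roots*. As in [Z, §5], the definitions below rely on the classical fact that an exceptional module is determined up to isomorphism by its class (see [R], or [DIJ, §6] for a more general statement).

The *colored almost positive real Schur roots* are the symbols $(-\alpha_j)^1$ and $\beta^k$, where $\beta$ is a real Schur root and $1\le k\le d$. By Lemma 1, they correspond bijectively to the indecomposable rigid objects of $\mathcal C$, through

$$\gamma(M[k])=[M]^{k+1}\quad(0\le k<d),\qquad\gamma(P_j[d])=(-\alpha_j)^1.$$

The *$d$-compatibility degree* $(\gamma X\,\|\,\gamma Y)$ is the length of $\bigoplus_{i=1}^d\operatorname{Ext}^i_{\mathcal C}(X,Y)$ over $\operatorname{End}_{\mathcal C}X$. Define two simplicial complexes:

- The faces of $\Delta^d(A)$ are the sets of pairwise compatible indecomposable rigid objects.
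- The faces of $\Delta^{d,A}(\Phi)$ are the sets of colored almost positive real Schur roots whose pairwise $d$-compatibility degrees are zero.

Their *positive parts* are obtained by deleting the vertices $P_j[d]$ and $(-\alpha_j)^1$, respectively.

**Theorem B.**

1. *The map $\gamma$ is an isomorphism $\Delta^d(A)\to\Delta^{d,A}(\Phi)$, and it restricts to an isomorphism of positive parts.*
2. *These complexes and their positive parts are pure of dimension $n-1$.*
3. *For a Dynkin diagram with an alternating orientation, $\Delta^{d,A}(\Phi)$ is the Fomin–Reading complex $\Delta^d(\Phi)$.*

*Proof.* Part 1 is immediate, since a module has length zero only if it is zero.

By Theorem A, every face lies in a face with $n$ elements, which can be chosen positive if the given face is positive. This proves part 2.

For part 3 we may assume that the diagram is connected, since both complexes are joins over its components. By the theorem of Gabriel and Dlab–Ringel [DR], all indecomposable modules are exceptional, and their classes are exactly the positive roots. So the two complexes have the same vertices.

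Partition the vertices of the quiver into sinks $V_+$ and sources $V_-$, and put $s_\pm=\prod_{j\in V_\pm}s_j$. Let $\sigma_\pm$ be the permutation of the almost positive roots that fixes $-\alpha_j$ for $j\in V_\mp$ and otherwise acts as $s_\pm$. Put $R=\sigma_-\sigma_+$ and

$$R_d(\beta^k)=\begin{cases}\beta^{k+1}&\text{if $\beta$ is positive and }k<d,\\ (R\beta)^1&\text{otherwise.}\end{cases}$$

By [FR, Theorem 3.4], $\Delta^d(\Phi)$ is the clique complex of the unique symmetric compatibility relation on distinct colored roots with the following properties:

- **(i)** It is invariant under $R_d$.
- **(ii)** The root $(-\alpha_j)^1$ is compatible with $\beta^k$ if and only if $\alpha_j$ does not occur in the simple root expansion of $\beta$.

We check both properties for our relation.

**(i)** The quiver has no paths of length two, so

$$[P_j]=\alpha_j,\quad [I_j]=s_-\alpha_j\quad(j\in V_+),\qquad\qquad [P_j]=s_+\alpha_j,\quad [I_j]=\alpha_j\quad(j\in V_-).$$

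In both cases we read off

$$R[P_j]=-\alpha_j,\qquad R(-\alpha_j)=[I_j],\tag{5}$$

and $s_-s_+[P_j]=-[I_j]=[\tau P_j]$. The last equation shows that $\tau$ acts on $K_0$ as $s_-s_+$.

If $M$ is indecomposable and not projective, then $[M]\ne\alpha_j$ for all $j\in V_+$. So $s_+[M]$ is positive, and

$$R[M]=s_-s_+[M]=[\tau M].\tag{6}$$

It follows that $\gamma(X[1])=R_d\,\gamma(X)$ for every indecomposable $X$. For $X=M[k]$ with $k<d-1$, this is clear. For $X=M[d-1]$ and $X=P_j[d]$, it follows from (5) and (6), because $M[d]\cong\tau M$ and $P_j[d+1]\cong I_j$ in $\mathcal C$. Since $[1]$ is an autoequivalence of $\mathcal C$, property (i) holds.

**(ii)** By (1), $\operatorname{Ext}^{>0}(Y,P_j[d])=0$ for all $Y\in\mathcal S$. By Lemma 1(b), the objects $P_j[d]$ are therefore pairwise compatible. Moreover, for $0\le k<d$, the object $P_j[d]$ is compatible with $M[k]$ exactly when $\operatorname{Ext}^{>0}(P_j[d],M[k])=0$. The only one of these groups that can be nonzero is

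$$\operatorname{Ext}^{d-k}(P_j[d],M[k])=\operatorname{Hom}(P_j,M).$$

It vanishes exactly when $\alpha_j$ does not occur in $[M]$. ∎

## References

[AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012); arXiv:1009.3370.

[APV] L. Angeleri Hügel, D. Pauksztello, J. Vitória, *Fishing for complements*, arXiv:2402.13356.

[B] K. Bongartz, *Tilted algebras*, in: Representations of Algebras, Lecture Notes in Math. 903, Springer, 1981.

[BMRRT] A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006), 572–618.

[BRT] A. B. Buan, I. Reiten, H. Thomas, *Three kinds of mutation*, J. Algebra 339 (2011); arXiv:1005.0276.

[CLZZ] X.-W. Chen, Z.-W. Li, X. Zhang, Z. Zhao, *The Grothendieck group of a triangulated category*, arXiv:2404.15800.

[DF] W. Dai, C. Fu, *A reduction approach to silting objects for derived categories of hereditary categories*, arXiv:2011.10728.

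[DIJ] L. Demonet, O. Iyama, G. Jasso, *$\tau$-tilting finite algebras, bricks, and $g$-vectors*, Int. Math. Res. Not. (2019).

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[FR] S. Fomin, N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005), 2709–2757; arXiv:math/0505085, whose numbering we follow.

[H] D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, London Math. Soc. Lecture Note Ser. 119, 1988.

[K] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005), 551–581.

[R] C. M. Ringel, *Some remarks concerning tilting modules and tilted algebras. Origin. Relevance. Future*, in: Handbook of Tilting Theory, London Math. Soc. Lecture Note Ser. 332, 2007.

[T] H. Thomas, *Defining an $m$-cluster category*, J. Algebra 318 (2007).

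[W] A. Wrålsen, *Rigid objects in higher cluster categories*, J. Algebra 321 (2009); arXiv:0712.2970.

[Z] B. Zhu, *Generalized cluster complexes via quiver representations*, J. Algebraic Combin. 27 (2008); arXiv:math/0607155.

[ZZ] Y. Zhou, B. Zhu, *Cluster combinatorics of $d$-cluster categories*, J. Algebra 321 (2009); arXiv:0712.1381.
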